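\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\HH}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\vt}{\vartheta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Self-dual codes, lattices and vertex operator algebras\\ with prescribed zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In 1970 Rankin and Swinnerton-Dyer \cite{RS} discovered that the zeros of an Eisenstein series in the fundamental domain of $\mathrm{SL}_2(\Z)$ all lie on the unit circle. By Siegel's formula, the Eisenstein series of weight $n/2$ is an average of the theta series of the even self-dual lattices of rank $n$. Duke and Jenkins \cite{DJ} later proved the same for the theta series of every extremal lattice. This raises the question where the theta series of an {\it arbitrary} even self-dual lattice can vanish, and whether a large minimal norm forces the zeros towards the circle. We show that locally the zeros obey no law at all, even for lattices whose minimal norm is proportional to the rank. Let
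$$\mathcal F=\{\tau\in\HH \mid 0<\re\tau<\tfrac12,\ |\tau|>1\}$$
be the open right half of the fundamental domain.

\medskip\noindent
{\bf Theorem:} {\sl The zeros of the theta series of even self-dual lattices are dense in the upper half plane. More precisely, for each point of $\mathcal F$ there are a closed disc $K$ around it and a constant $\delta>0$ with the following property. Given $\tau_1,\dots,\tau_r$ in the interior of $K$ and $\varepsilon>0$, there is, in every sufficiently large rank $n\in8\Z$, an even self-dual lattice of minimal norm at least $\delta n$ whose theta series has exactly $r$ zeros $\tau'_1,\dots,\tau'_r$ in $K$, and $|\tau_i'-\tau_i|<\varepsilon$.}

\medskip
The same holds for doubly even self-dual codes of minimal weight at least $\delta n$, and for self-dual vertex operator algebras (VOAs) with $V_1=0$. The rest of this introduction describes what was known and our approach, indicates some related questions, and lists the results.

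\medskip\noindent
{\bf Earlier results and the present work}

The known theorems on such zeros place them on the boundary of the fundamental domain, where the modular invariant $j$ is real. Besides \cite{RS} and \cite{DJ}, there is the theorem of Asai, Kaneko and Ninomiya \cite{AKN} on the Hecke transforms of $j-744$. The work closest to ours is that of Raveh \cite{Ra} on the lattices $D_n^+$, whose zeros lie on the line $\re\tau=\frac12$ when $8\mid n$. In ranks below $48$ the values of $j$ at the zeros are real for the trivial reason that the space of modular forms has dimension at most $2$. We know of no earlier result which describes the zeros for the class of all even self-dual lattices.

Our proof has two steps. First we glue tetrad codes of many different lengths. The weight enumerator becomes a sum of four products, and the multiplicities of the lengths serve as the coefficients in an approximation problem. This yields the zeros, but the resulting codes have minimal weight $4$. Then we add a large orthogonal summand and pass to a random neighbour. This removes all short vectors, while on $K$ it multiplies the theta series by a nowhere vanishing function, up to a negligible error.

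The gluing of tetrad codes goes back to Conway and Pless \cite{CP}, and neighbours to Kneser \cite{Kn}. The use of series and parallel compositions to produce dense sets of zeros is modelled on Sokal's theorem on chromatic roots \cite{So}. Our approximation lemma is a variant of results of Nussbaum and Walsh \cite{NW} on polynomials with nonnegative coefficients, and rests like these on duality and Pringsheim's theorem.

\medskip\noindent
{\bf Connections with other areas}

{\it Mathematical physics: Lee--Yang zeros.} The character of a self-dual VOA is the partition function of a chiral conformal field theory. For the extremal characters of large central charge, Maloney and Witten \cite{MW} located the zeros on the unit circle and interpreted their condensation as the Hawking--Page transition. Theorem~\ref{main} shows that there is no circle theorem for chiral theories in general, not even for those without currents.

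{\it Geometry of numbers: Gaussian mass.} Shi, Dai and Sol\'e \cite{SDS} use the position of the zeros to show that, on the imaginary axis, the theta series of an extremal even lattice is smaller than that of $\Z^n$. By our result, no open subset of the upper half plane is free of zeros for all even self-dual lattices.

\medskip\noindent
{\bf Structure of the paper and summary of the results}

{\it Section 1} fixes the notation and proves a mean value estimate for the Jacobi theta function.

{\it Section 2} constructs codes with prescribed zeros (Theorem~\ref{prescribed}). It also contains an example of the smallest possible length $48$ for which $j$ is not real at the zeros.

{\it Section 3} shows that the zeros of any code or lattice in a compact subset of $\mathcal F$ can be imitated by codes and lattices of linear minimal weight or norm (Theorems~\ref{codeneighbour} and~\ref{latneighbour}).

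{\it Section 4} transfers this to VOAs and completes the proof of the main result, Theorem~\ref{main}. We determine the closure of the set of all zeros. The set itself remains undetermined, and we end with a conjecture about it.

\section{Basic notions}

This section collects the definitions and the facts on theta functions that are needed later. For the standard material we refer to \cite{CS}.

\subsection{Codes, lattices and their zeros}

A {\it code} will always be a doubly even self-dual binary code, unless stated otherwise. Its length $n$ is divisible by $8$, and its weight enumerator is $W_C(X,Y)=\sum_{x\in C}X^{n-w(x)}Y^{w(x)}$, where $w$ is the Hamming weight. The theta series of a lattice $L$ is $\Theta_L(\tau)=\sum_{x\in L}q^{(x,x)}$ with $q=e^{\pi i\tau}$. The norm of $x$ is $(x,x)$.

Let $\vt_2=\sum_m q^{(m+1/2)^2}$, $\vt_3=\sum_m q^{m^2}$ and $\vt_4=\sum_m(-q)^{m^2}$. These functions have no zeros in $\HH$. Throughout we substitute $X=\vt_3(2\tau)$ and $Y=\vt_2(2\tau)$, so that
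\begin{equation}\label{dupl}
X^2+Y^2=\vt_3^2,\qquad X^2-Y^2=\vt_4^2,\qquad 2XY=\vt_2^2 .
\end{equation}
Then $\Theta_C:=W_C(X,Y)$ is the theta series of the even self-dual lattice $L_C=\frac1{\sqrt2}\{x\in\Z^n\mid x\bmod 2\in C\}$.

The function $\lambda=\vt_2^4/\vt_3^4$ satisfies $1-\lambda=\vt_4^4/\vt_3^4$. It maps $\mathcal F$ conformally onto $\{\im\lambda>0,\ \re\lambda<\frac12,\ |1-\lambda|<1\}$. We put
$$u=(1-\lambda)^2=\vt_4^8/\vt_3^8,\qquad v=\lambda^2=\vt_2^8/\vt_3^8 .$$
As $1-\lambda$ lies in the open fourth quadrant,
\begin{equation}\label{uv}
|v|<|u|<1,\qquad \im u<0,\qquad u \text{ is injective}\qquad\text{on }\mathcal F .
\end{equation}

\begin{definition}
A compact convex set $K\subset\mathcal F$ with nonempty interior is called admissible if $\max_K|v|<\min_K|u|$.
\end{definition}

By (\ref{uv}), a sufficiently small closed disc around any point of $\mathcal F$ is admissible. So is every compact convex subset of $\mathcal F$ with nonempty interior on which $\im\tau\ge\frac65$. Indeed, there $|q|<0.0231$, and the product $\lambda=16q\prod_{m\ge1}\big((1+q^{2m})/(1+q^{2m-1})\big)^8$ gives $|\lambda|<0.45$.

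\begin{definition}
Let $\tau_1,\dots,\tau_r$ be interior points of an admissible set $K$, where $r\ge0$ and repetitions are allowed. A function holomorphic near $K$ realizes these points up to $\varepsilon$ if it has no zero on the boundary of $K$, has exactly $r$ zeros in $K$ counted with multiplicity, and these can be numbered $\tau'_1,\dots,\tau'_r$ so that $|\tau'_i-\tau_i|<\varepsilon$.
\end{definition}

This property is not affected by a holomorphic factor without zeros in $K$. By Rouch\'e's theorem it also persists under perturbations that are sufficiently small, uniformly on $K$.

\subsection{A mean value estimate}

For real $\alpha,\beta$ let $\vt[\alpha,\beta](\tau)=\sum_{m\in\Z}e^{2\pi im\beta}q^{(m+\alpha)^2}$. Its absolute value has period $1$ in $\alpha$ and in $\beta$. We write $y=\im\tau$.

\begin{lemma}\label{mean}
Let $K'\subset\mathcal F$ be compact. There is a constant $\kappa\in(0,1)$ such that the following hold for all $\tau\in K'$.

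(a) $\frac12(|\vt_3|^4+|\vt_4|^4)\le\kappa^2|\vt_3|^4$ and $|\vt_2|\le|\vt_4|\le\kappa|\vt_3|$.

(b) For all sufficiently large primes $p$, all integers $(a,b)\not\equiv(0,0)\pmod p$ and all real $\alpha,\beta$,
$$\frac1p\sum_{m=0}^{p-1}\Big|\vt\Big[\alpha+\frac{am}p,\ \beta+\frac{bm}p\Big](\tau)\Big|^2\le\kappa\,|\vt_3(\tau)|^2 .$$
\end{lemma}

\pf By (\ref{uv}), part (a) holds for every $\kappa$ close enough to $1$.

For (b), write $|\vt[\alpha,\beta]|^2$ as a sum over pairs $(m,m')$, put $c=m-m'$, and apply Poisson summation to $m'$. This gives the classical expansion
$$|\vt[\alpha,\beta](\tau)|^2=\frac1{\sqrt{2y}}\sum_{c,d\in\Z}(-1)^{cd}\,e^{-\pi|c\tau+d|^2/2y}\,e^{2\pi i(c\beta-d\alpha)} .$$
After averaging, only the pairs with $cb\equiv da\pmod p$ remain. The corresponding numbers $\omega=c\tau+d$ form a sublattice of $\Z\tau+\Z$ of covolume $py$. Hence those with $|\omega|^2<py$ lie on one line and are integer multiples of a single nonzero $\omega_0\in\Z\tau+\Z$. Since $\tau\in\mathcal F$, we have $|\omega_0|\ge1$. Their contribution is therefore at most
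$$\frac1{\sqrt{2y}}\sum_{l\in\Z}e^{-\pi l^2/2y}=\vt_3(2iy).$$
The contribution of the $\omega$ with $|\omega|^2\ge py$ tends to $0$ as $p\to\infty$, uniformly in all parameters.

By compactness it remains to show $\vt_3(2iy)<|\vt_3(\tau)|^2$. On $\mathcal F$ we have $\re q\geq0$ and $|q|<\frac1{15}$. So $|1+2q|^2\ge1+4|q|^2$ and $|\vt_3-1-2q|\le3|q|^4$. It follows that
$$|\vt_3(\tau)|^2\ge1+4|q|^2-7|q|^4>1+2|q|^2+|q|^4\ge\vt_3(2iy).$$
\qed

\section{Glue codes with prescribed zeros}

In Section 2.1 we attach a code to every list of positive integers of even length and compute its weight enumerator. In Section 2.2 the list is chosen so as to produce given zeros.

\subsection{Construction of the codes}

Divide $8k$ coordinates into $4k$ pairs and let $i_2=\{00,11\}$. The tetrad code $d_{8k}$ is the doubly even subcode of $i_2^{4k}$. It has dimension $4k-1$ and is not self-dual. Its dual consists of four cosets $d^0=d_{8k}$, $d^1$, $d^2$, $d^3$. Here $d^0\cup d^1=i_2^{4k}$, while the words of $d^2\cup d^3$ have exactly one $1$ in each pair. The weights in $d^1$ are $\equiv2\pmod4$, and those in the other cosets are divisible by $4$. By (\ref{dupl}) the weight enumerators of the cosets are
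\begin{equation}\label{cosets}
W_0=\tfrac12\vt_3^{8k}(1+u^k),\qquad W_1=\tfrac12\vt_3^{8k}(1-u^k),\qquad W_2=W_3=\tfrac12\vt_3^{8k}v^k .
\end{equation}
We number the cosets so that $d^2$ contains $e=(10,10,\dots,10)$. Then $d_{8k}^+=d^0\cup d^2$ is a code, with
$$f_k:=\Theta_{d_{8k}^+}=\tfrac12(\vt_3^{8k}+\vt_4^{8k}+\vt_2^{8k}).$$

Let $m$ be even and let $k_1,\dots,k_m$ be positive integers. Define $C(k_1,\dots,k_m)$ as the union of those cosets $d^{\,g_1}_{8k_1}\oplus\dots\oplus d^{\,g_m}_{8k_m}$ for which either
\begin{itemize}
\item all $g_i\in\{0,2\}$, and an even number of them equal $2$, or
\item all $g_i\in\{3,1\}$, and an even number of them equal $1$.
\end{itemize}

\begin{lemma}\label{glue}
$C=C(k_1,\dots,k_m)$ is a code of length $n=8\sum k_i$, and
\begin{equation}\label{four}
\Theta_C=\frac{\vt_3^n}{2^{m+1}}\sum_{\sigma,\sigma'=\pm1}\ \prod_{i=1}^m\big(1+\sigma u^{k_i}+\sigma'v^{k_i}\big).
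\end{equation}
\end{lemma}

\pf The glue words of the first kind form a group of order $2^{m-1}$. Since $d^3+d^2=d^1$, those of the second kind form its coset by $(3,\dots,3)$. So $C$ is linear of dimension $\sum(4k_i-1)+m=n/2$. All weights are divisible by $4$, because $d^1$ occurs an even number of times. Hence $C$ is doubly even and self-dual.

Writing $W_{g,i}$ for the enumerators (\ref{cosets}) of the $i$-th block, we have
\begin{align*}
2\Theta_C={}&\prod_i(W_{0,i}+W_{2,i})+\prod_i(W_{0,i}-W_{2,i})\\
&+\prod_i(W_{3,i}+W_{1,i})+\prod_i(W_{3,i}-W_{1,i}).
\end{align*}
As $m$ is even, all factors of the last product may be negated. This gives (\ref{four}). \qed

\noindent{\bf Example:} For $C=C(1,1,2,2)$, of length $48$, expanding (\ref{four}) yields $2\Theta_C=f_2f_4+2f_3^2-f_6$. The elementary symmetric functions of $\vt_2^8,\vt_3^8,\vt_4^8$ are $2E_4$, $E_4^2$ and $256\Delta$. Newton's formulas give
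\begin{gather*}
f_2=E_4^2,\qquad f_3=E_4^3+384\Delta,\qquad f_4=E_4^4+1024E_4\Delta,\\
f_6=E_4^6+3072E_4^3\Delta+98304\Delta^2 .
\end{gather*}
Thus $\Theta_C=\Delta^2(j^2-256j+98304)$, which vanishes where $j=128(1\pm\sqrt{-5})$.

\subsection{An approximation lemma}

Let $\artanh\zeta=\zeta+\zeta^3/3+\zeta^5/5+\cdots$ for $|\zeta|<1$.

\begin{lemma}\label{approx}
Let $0<\varrho<1$, and let $A\subset\{\varrho<|\zeta|<1,\ \im\zeta<0\}$ be homeomorphic to a closed disc. Let $g$ be holomorphic near $A$ and let $\epsilon>0$. Then there are an even $m\geq2$ and positive integers $k_1,\dots,k_m$ with
$$\max_{\zeta\in A}\Big|\sum_{i=1}^m\artanh(\zeta^{k_i})-g(\zeta)\Big|<\epsilon\qquad\text{and}\qquad\sum_{i=1}^m\varrho^{k_i}<\epsilon .$$
\end{lemma}

\pf Put $h_k(\zeta)=\artanh(\zeta^k)$. Fix $N$ so large that $\sum_{k\ge N}(\max_A|h_k|+\varrho^k)<\epsilon/4$. Consider the real Banach space $C(A,\C)\times\R$. We claim:

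{\it The vector $(g,0)$ lies in the closed convex cone generated by the vectors $(h_k,\varrho^k)$, $k\ge N$.}

The lemma follows from this. Take a finite combination with nonnegative real coefficients whose error is less than $\epsilon/4$ in both components. Rounding the coefficients down to integers adds an error less than $\epsilon/4$. Finally add one or two copies of $(h_N,\varrho^N)$ to make the number of terms even and positive.

Suppose the claim is false. By the Hahn--Banach theorem there are a complex measure $\mu$ on $A$ and a real number $\beta$ with
$$a_k:=\re\int h_k\,d\mu+\beta\varrho^k\ge0\quad(k\ge N),\qquad\re\int g\,d\mu<0 .$$
Let $b_k=\re\int\zeta^k\,d\mu$ for $k\ge0$, and let $R=\limsup|b_k|^{1/k}$. Then $R<1$.

We first show $R\le\varrho$. Assume $R>\varrho$. From
$$a_k-b_k=\beta\varrho^k+b_{3k}/3+b_{5k}/5+\cdots$$
we get $\limsup|a_k-b_k|^{1/k}\le\max(\varrho,R^3)<R$. So $\sum_{k\ge N}a_kt^k$ has radius of convergence $1/R$. Its coefficients are nonnegative, so by Pringsheim's theorem $t=1/R$ is a singular point. Therefore $t=1/R$ is also a singular point of $\sum_{k\geq 0}b_kt^k$. But for small $t$,
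$$\sum_{k\ge0}b_kt^k=\frac12\int\frac{d\mu(\zeta)}{1-t\zeta}+\frac12\int\frac{d\bar\mu(\zeta)}{1-t\bar\zeta}.$$
Since $A$ does not meet $\R$, the right side is holomorphic in a neighbourhood of the segment $[0,1/R]$. This is a contradiction.

Now let $\Psi(z)=\int(z-\zeta)^{-1}d\mu(\zeta)$ on $\C\setminus A$, and let $\Psi^*(z)=\overline{\Psi(\bar z)}$. The latter is holomorphic outside the mirror image $A^*$ of $A$. For $|z|>1$ we have
$$\Psi(z)=2\sum_{k\ge0}b_kz^{-k-1}-\Psi^*(z).$$
Since $R\le\varrho$, the series converges for $|z|>\varrho$. The identity then holds on the complement of the three disjoint closed topological discs $A$, $A^*$ and $\{|z|\le\varrho\}$, because this complement is connected. Its right side is holomorphic near $A$. So $\Psi$ extends to an entire function, which vanishes at infinity and hence is zero. It follows that $\int\zeta^k\,d\mu=0$ for all $k\ge0$. By Runge's theorem $g$ is a uniform limit of polynomials on $A$, so $\int g\,d\mu=0$. This contradiction proves the claim. \qed

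\begin{theorem}\label{prescribed}
Let $K$ be admissible, let $\tau_1,\dots,\tau_r$ be interior points of $K$, and let $\varepsilon>0$. There is a code $C=C(k_1,\dots,k_m)$ such that $\Theta_C$ realizes $\tau_1,\dots,\tau_r$ up to $\varepsilon$.
\end{theorem}

\pf Let $P(\tau)=c\prod_i(\tau-\tau_i)$, with $c>0$ so small that $|P|<\frac12$ on $K$. By (\ref{uv}) and admissibility, Lemma~\ref{approx} applies to $A=u(K)$ and $\varrho=\max_K|v|$. Define $g$ near $A$ by
$$g(u(\tau))=-\tfrac12\big(\pi i+\log(1-P(\tau))\big),\qquad\text{so that}\qquad e^{-2g(u)}=P-1 .$$
Choose $k_1,\dots,k_m$ as in the lemma, for a small $\epsilon$. The following estimates are uniform on $K$, with constants that depend only on $K$. First,
$$\prod_i\frac{1-u^{k_i}}{1+u^{k_i}}=\exp\Big(-2\sum_i\artanh(u^{k_i})\Big)=P-1+O(\epsilon).$$
Secondly, $\sum_i|v^{k_i}|<\epsilon$ and $|1+\sigma u^{k_i}|\ge1-\max_K|u|>0$, so
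$$\prod_i(1+\sigma u^{k_i}+\sigma'v^{k_i})=(1+O(\epsilon))\prod_i(1+\sigma u^{k_i}).$$
Inserting both estimates in (\ref{four}) gives
$$\Theta_C=2^{-m}\,\vt_3^n\,\prod_i(1+u^{k_i})\cdot\big(P+O(\epsilon)\big).$$
The factors in front of the bracket have no zeros in $K$. For small $\epsilon$ the assertion follows from Rouch\'e's theorem. \qed

\section{Neighbours with large minimal weight and norm}

The codes of Section 2 contain words of weight $4$, and their lattices contain roots. We now remove the short vectors, first for codes and then for lattices. In both cases the theta series of a neighbour is a sum of twisted theta series, and the twisted terms are exponentially small on average.

In this section we fix a compact set $K\subset\mathcal F$, a compact neighbourhood $K'\subset\mathcal F$ of $K$, and a constant $\kappa$ for $K'$ as in Lemma~\ref{mean}. By the mean value inequality, every $f$ holomorphic on $\mathcal F$ satisfies
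\begin{equation}\label{sub}
\max_K|f|^2\le c_K\iint_{K'}|f|^2 .
\end{equation}
So for a random $f$, a bound on the expectation of $|f(\tau)|^2$ that is uniform on $K'$ gives a bound on the expectation of $\max_K|f|^2$. All limits are taken for $n\to\infty$ through multiples of $8$. Implied constants do not depend on $n$.

\subsection{Codes}

\begin{theorem}\label{codeneighbour}
There is a $\delta>0$, depending only on $K$, with the following property. For every code $C_0$ of length $n_0$ and all large $n\in8\Z$ there are codes $C_n$ of length $n$ and minimal weight at least $\delta n$, and constants $c_n>0$, such that
$$c_n\,\Theta_{C_n}/\vt_3^{\,n-n_0}\longrightarrow\Theta_{C_0}\qquad\text{uniformly on }K.$$
\end{theorem}

\pf Put $k=n-n_0$, $C=C_0\oplus d_k^+$ and $t=\lfloor\frac k8\log_2(1/\kappa)\rfloor$. Since $\kappa^2\ge\frac12$, we have $t\le n/16$. Let $\one$ be the all-ones word. The space $U=\one^\perp/\langle\one\rangle$ carries the nondegenerate quadratic form $w(x)/2\bmod2$, of Witt index $n/2-1$. Choose a totally singular subspace of $U$ of dimension $t$ uniformly at random, and let $D$ be its preimage in $\F_2^n$. Then
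$$C'=(C\cap D^\perp)+D=(C+D)\cap D^\perp$$
is doubly even and self-dual.

{\it The weight enumerator.} For any linear subspace $B$ of $\F_2^l$ put
$$W_B[a,b]=\sum_{x\in B+a}(-1)^{x\cdot b}X^{l-w(x)}Y^{w(x)}.$$
Writing out the indicator functions of $C+D$ and $D^\perp$ gives
$$|D|\,|C\cap D|\;\Theta_{C'}=\sum_{a,b\in D}W_C[a,b]=4\Theta_C+S.$$
Here $S$ is the sum over the pairs for which $a$ and $b$ do not both lie in $\langle\one\rangle$. As $\Theta_C/\vt_3^k\to\frac12\Theta_{C_0}$ on $K$, we have to show that $S/\vt_3^k$ is small.

Let $H$ be one of the four subspaces $\{(a,0)\}$, $\{(0,b)\}$, $\{(a,a)\}$, $\{(a,b)\}$ of $\F_2^n\times\F_2^n$. We first estimate the mean of $|W_C[a,b]|^2$ over $H$. The factor coming from $C_0$ is bounded. The code $d_k^+$ consists of the $x\in i_2^{k/2}+\langle e\rangle$ with $x\cdot e=0$. Therefore
$$\big|W_{d_k^+}[a,b]\big|\le\frac12\sum_{a',b'\in\{00,10\}}\ \prod_{l=1}^{k/2}\big|W_{i_2}[a_l+a',b_l+b']\big|,$$
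where $a_l,b_l$ are the components in the $l$-th pair. By (\ref{dupl}), a factor equals $|\vt_3|^2$, $|\vt_4|^2$, $|\vt_2|^2$ or $0$ according as the weights of its two arguments have parities $(0,0)$, $(0,1)$, $(1,0)$ or $(1,1)$.

For $(a,b)$ uniform in $H$, the factors of each product are independent, and in each factor the parities are $(0,0)$ with probability at most $\frac12$. By Lemma~\ref{mean}(a), each factor has mean square at most $\kappa^2|\vt_3|^4$. So the mean of $|W_C[a,b]/\vt_3^k|^2$ over $H$ is $O(\kappa^k)$, uniformly on $K'$.

For $a,b\in D$ the term $W_C[a,b]$ depends only on the classes $\bar a,\bar b\in U$. The pairs in $S$ are of four types: $\bar b=0$, $\bar a=0$, $\bar a=\bar b$, or $\bar a,\bar b$ linearly independent. By Witt's theorem, the pairs of one type that span a totally singular subspace form one orbit of the orthogonal group of $U$. They are therefore all equally likely to occur in $S$.

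For large $n$, these pairs are represented by a proportion of at least $\frac1{64}$ of the corresponding $H$. Indeed, the proportion of doubly even words tends to $\frac14$, and that of orthogonal pairs of such words tends to $\frac1{32}$. As $S$ has at most $4^{t+1}$ terms, the Cauchy--Schwarz inequality and (\ref{sub}) give
$$\mathbf E\,\max_K|S/\vt_3^k|^2=O(16^t\kappa^k)=O(\kappa^{k/2}).$$
Thus $\max_K|S/\vt_3^k|\le\kappa^{k/8}$ with probability tending to $1$.

{\it The minimal weight.} Let $x\notin\langle\one\rangle$ be a doubly even word. The space $U$ has at least $2^{n-3}-1$ nonzero singular vectors.

If $x\notin C$, then $x\in C'$ requires $D$ to meet $x+C$. This has probability $O(2^{t-n/2})$.

If $x\in C$, then $x\in C'$ requires $x\in D^\perp$. The probability of this is the expectation of $|D|^{-1}\sum_{b\in D}(-1)^{x\cdot b}$. The sum of $(-1)^{x\cdot b}$ over all singular $\bar b\in U$ is half a quadratic Gauss sum, of absolute value $2^{n/2-2}$. So the probability is at most $2^{-t}+O(2^{-n/2})$.

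In both cases the probability is $O(2^{-t})$. Choose $\delta<\frac12$ whose binary entropy is smaller than $\frac18\log_2(1/\kappa)$. Then there are $o(2^t)$ words of weight at most $\delta n$. With probability tending to $1$, the code $C'$ contains none of them except $0$. Take for $C_n$ a code $C'$ with both properties. \qed

\subsection{Lattices}

\begin{theorem}\label{latneighbour}
There is a $\delta>0$, depending only on $K$, with the following property. For every even self-dual lattice $M$ of rank $n_0$ and all large $n\in8\Z$ there are even self-dual lattices $L_n$ of rank $n$ and minimal norm at least $\delta n$, and primes $p_n\le2\kappa^{-n/10}$, such that
$$2p_n\,\Theta_{L_n}/\vt_3^{\,n-n_0}\longrightarrow\Theta_M\qquad\text{uniformly on }K.$$
\end{theorem}

\pf Put $k=n-n_0$ and $\Lambda=M\oplus D_k^+$. Here $D_k^+$ is the lattice of all $x\in\Z^k\cup(\Z+\frac12)^k$ with even coordinate sum; its theta series is $\frac12(\vt_3^k+\vt_4^k+\vt_2^k)$. Choose a prime $p$ with $\kappa^{-k/10}\le p\le2\kappa^{-k/10}$.

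The nondegenerate quadratic space $\Lambda/p\Lambda$ has at least $\frac12p^{n-1}$ nonzero isotropic vectors. Choose one of them uniformly at random. It has a representative $z\in\Lambda$ with $(z,z)\equiv0\pmod{2p^2}$, and the neighbour
$$L=\Lambda_z+\Z\,\frac zp,\qquad\Lambda_z=\{x\in\Lambda\mid(x,z)\equiv0\bmod p\},$$
is an even self-dual lattice \cite{Kn}. It is the disjoint union of the cosets $\Lambda_z+az/p$ for $0\le a<p$.

{\it The theta series.} Put $\Theta_\Lambda[\alpha,\beta]=\sum_{x\in\Lambda}e^{2\pi i(x,\beta)}q^{(x+\alpha,x+\alpha)}$. Then
$$p\,\Theta_L=\sum_{a,b=0}^{p-1}\Theta_\Lambda\Big[\frac{az}p,\frac{bz}p\Big]=\Theta_\Lambda+S,$$
where $S$ is the sum over $(a,b)\ne(0,0)$. Again $\Theta_\Lambda/\vt_3^k\to\frac12\Theta_M$ on $K$.

The absolute value of a term of $S$ depends only on $z$ modulo $p\Lambda$. So the expectation of its square is at most $2p$ times the mean over all of $\Lambda/p\Lambda$. The factor coming from $M$ is bounded on $K'$. For the other factor the description of $D_k^+$ gives
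$$\big|\Theta_{D_k^+}[\alpha,\beta]\big|\le\frac12\sum_{\alpha',\beta'\in\{0,1/2\}}\ \prod_{l=1}^k\big|\vt[\alpha_l+\alpha',\beta_l+\beta']\big| .$$
The index of $2\Z^k$ in $D_k^+$ is a power of $2$. Hence the vectors $2(m_1,\dots,m_k)$ with $0\le m_l<p$ represent $D_k^+/pD_k^+$, and the mean square of each product is the product of the mean squares of its factors. By Lemma~\ref{mean}(b) it is at most $\kappa^k|\vt_3|^{2k}$.

Since $S$ has fewer than $p^2$ terms, the Cauchy--Schwarz inequality and (\ref{sub}) give
$$\mathbf E\,\max_K|S/\vt_3^k|^2=O(p^5\kappa^k)=O(\kappa^{k/2}).$$
Thus $\max_K|S/\vt_3^k|\le\kappa^{k/8}$ with probability tending to $1$.

{\it The minimal norm.} Fix $s>0$ with $\vt_3(is)\le\kappa^{-1/40}$. Then fix $\delta>0$ with $e^{2\pi s\delta}\le\kappa^{-1/40}$ and $\delta\le\kappa/42$. We may assume $n\le2k$ and $\delta n<p^2$. For every $s'>0$, the number of vectors of $\Lambda$ of norm at most $T$ is bounded by
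\begin{equation}\label{count}
e^{\pi s'T}\,\Theta_\Lambda(is'),\qquad\text{and}\qquad\Theta_\Lambda(is')\le\tfrac32\,\Theta_M(is')\,\vt_3(is')^k .
\end{equation}

Consider first the nonzero $x\in\Lambda$ of norm at most $\delta n$. By (\ref{count}) with $s'=s$ there are $O(\kappa^{-k/20})$ of them, and none lies in $p\Lambda$. Such an $x$ belongs to $L$ only if the class of $z$ lies in the hyperplane $x^\perp$ of $\Lambda/p\Lambda$. The quadratic form does not vanish identically on this hyperplane, so it has at most $2p^{n-2}$ zeros there. The probability is therefore at most $4/p$. The expected number of these vectors in $L$ is $O(\kappa^{k/20})$.

Every other nonzero vector of $L$ of norm at most $\delta n$ has the form $x/p$. Here $x\in\Lambda\setminus p\Lambda$ has norm at most $p^2\delta n$ and is congruent to a multiple of $z$ modulo $p\Lambda$. For a given $x$ the congruence has probability at most $2p^{2-n}$.

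To count these $x$, apply (\ref{count}) with $s'=1/(2\pi\delta p^2)$. For large $n$ we have $s'\le1$, so that
$$\Theta_\Lambda(is')=s'^{-n/2}\,\Theta_\Lambda(i/s')\le s'^{-n/2}\,\Theta_\Lambda(i).$$
Since $2\pi e\,\vt_3(i)^2<21$, there are $O\big(p^n(21\delta)^{n/2}\big)$ such $x$. The expected number of these vectors in $L$ is $O\big(p^2(21\delta)^{n/2}\big)=O(2^{-n/2})$.

So with probability tending to $1$ the minimal norm of $L$ exceeds $\delta n$. Take for $L_n$ a lattice $L$ with both properties. \qed

\section{Vertex operator algebras and the main theorem}

The lattice VOA $V_L$ has the character $\Theta_L/\eta^n$, so it inherits the zeros of $L$. However, its weight one space is never zero. In Section 4.1 we remove this space by an orbifold construction. Section 4.2 combines the results.

\subsection{Self-dual VOAs with $V_1=0$}

A VOA $V$ is {\it self-dual} (or holomorphic) if it is rational and is its own only irreducible module. If $n$ is its central charge, its character is $\chi_V=\sum_{h\ge0}\dim V_h\;e^{2\pi i\tau(h-n/24)}$.

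We use the following known facts. For an even self-dual lattice $L$ of rank $n$, the $\Z_2$-orbifold $\widetilde V_L$ of $V_L$ by a lift of $-1$ is a self-dual VOA of central charge $n$ \cite{FLM,DGM,EMS}. Its character is given in \cite[Section~5.2]{Ho}. With $\vt_2\vt_3\vt_4=2\eta^3$ the formula reads
\begin{equation}\label{orb}
2\eta^n\chi_{\widetilde V_L}=\Theta_L+(\vt_3\vt_4)^{n/2}+(\vt_2\vt_3)^{n/2}+(-1)^{n/8}(\vt_2\vt_4)^{n/2}.
\end{equation}
The twisted sector starts in weight $n/16$. Hence $(\widetilde V_L)_1=0$ if $n\ge24$ and $L$ has no vectors of norm $2$.

\begin{theorem}\label{voa}
Let $K$, $M$, $L_n$ and $p_n$ be as in Theorem~\ref{latneighbour}, and let $V^{(n)}=\widetilde V_{L_n}$. Then $V^{(n)}_1=0$ for large $n$, and
$$4p_n\,\eta^n\chi_{V^{(n)}}/\vt_3^{\,n-n_0}\longrightarrow\Theta_M\qquad\text{uniformly on }K.$$
\end{theorem}

\pf For large $n$ the minimal norm of $L_n$ exceeds $2$. By Lemma~\ref{mean}(a), each of the last three terms of (\ref{orb}) has absolute value at most $\kappa^{n/2}|\vt_3|^n$ on $K$. Since $p_n\kappa^{n/2}\le2\kappa^{2n/5}\to0$, these terms do not contribute to the limit. \qed

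\subsection{The set of all zeros}

\begin{theorem}\label{main}
For every admissible set $K$ there is a $\delta>0$ with the following property. Let $\tau_1,\dots,\tau_r$ be interior points of $K$ and let $\varepsilon>0$. Then for all sufficiently large $n\in8\Z$ these points are realized up to $\varepsilon$ by

(a) $\Theta_C$ for a doubly even self-dual code $C$ of length $n$ and minimal weight at least $\delta n$,

(b) $\Theta_L$ for an even self-dual lattice $L$ of rank $n$ and minimal norm at least $\delta n$,

(c) $\chi_V$ for a self-dual VOA $V$ of central charge $n$ with $V_1=0$.
\end{theorem}

\pf Theorem~\ref{prescribed} gives a code $C_0$ such that $\Theta_{C_0}$ realizes the points up to $\varepsilon$. Apply Theorem~\ref{codeneighbour} to $C_0$, and Theorems~\ref{latneighbour} and~\ref{voa} to $M=L_{C_0}$. In each case the function in question, multiplied by a holomorphic function without zeros, converges to $\Theta_{C_0}$ uniformly on $K$. Rouch\'e's theorem finishes the proof. \qed

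\begin{corollary}
Let $\mu$ be any real number.

(a) The zeros of $W_C(1,Y)$, for doubly even self-dual codes $C$ of minimal weight at least $\mu$, are dense in $\C$.

(b) The zeros of $\Theta_L$, for even self-dual lattices $L$ of minimal norm at least $\mu$, are dense in $\HH$.

(c) The zeros of $\chi_V$, for self-dual VOAs $V$ with $V_1=0$, are dense in $\HH$.
\end{corollary}

\pf Every point of $\mathcal F$ is the centre of an admissible disc. So in all three cases the zeros are dense in $\mathcal F$. The functions $\Theta_C$, $\Theta_L$ and (\ref{orb}) are modular forms for $\mathrm{SL}_2(\Z)$ with real coefficients. Their zero sets are thus invariant under $\mathrm{SL}_2(\Z)$ and under $\tau\mapsto-\bar\tau$. The images of $\mathcal F$ under the group generated by these maps have dense union in $\HH$.

For (a), note in addition that $\vt_2(2\tau)/\vt_3(2\tau)$ is a nonconstant modular function for $\Gamma(4)$. It therefore takes all complex values on $\HH$ with finitely many exceptions. \qed

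{\it Remarks:} The constant $\delta$ in Theorem~\ref{main}(b) has to depend on $K$. Suppose the minimal norm is at least $\delta n$ and let $T\ge\delta n$. By comparing volumes, there are at most $(1+2\sqrt{T/(\delta n)})^n\le e^{2T/\delta}$ vectors of norm at most $T$. Hence $|\Theta_L-1|<1$ as soon as $\pi\im\tau\ge1+2/\delta$.

We do not know whether Theorem~\ref{main} holds for every compact convex $K\subset\mathcal F$. Admissibility is used only in Theorem~\ref{prescribed}.

\medskip
The theta series of an even self-dual lattice has the form $E_4^a\Delta^bP(j)$, where $P$ is a monic polynomial with integer coefficients. It is positive on the imaginary axis, which $j$ maps onto $[1728,\infty)$. So the value of $j$ at a zero is an algebraic integer with no conjugate in $[1728,\infty)$. Our approximation method does not produce exact values, and the converse is not proved here.

\begin{conjecture}
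Every algebraic integer with no conjugate in $[1728,\infty)$ is the value of $j$ at a zero of the theta series of an even self-dual lattice.
\end{conjecture}

\end{document}
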